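\documentclass[a4paper,10pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}

\title{Must a traveling wave connect the two unstable states? \\
The nonlocal Fisher equation with an even kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nadin, Perthame and Tang observed numerically that the slowest traveling waves of the nonlocal Fisher equation connect $0$ to $1$ even when $1$ is Turing unstable. In this regime the connection had been proved only for fast waves. We prove it for every wave, every admissible speed, every growth rate and every even kernel, with no condition on the regularity, the moments or the Fourier transform of the kernel. For other kernels we obtain a criterion governed by the odd part. An exact dissipation identity and new amplitude bounds follow.
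\end{abstract}

\noindent {\bf Key-words} Nonlocal Fisher equation, Turing instability, traveling waves, Liouville theorem.
\\
\noindent {\bf AMS Subject Classification}: 35C07, 35K57, 35B36, 45K05.

\section{Introduction}
\label{sec:intro}

The local Fisher equation $\partial_tu-\partial_{xx}u=\mu u(1-u)$ has, for each speed $\sigma\geq 2\sqrt\mu$, a monotone traveling wave along which the stable state $1$ invades the unstable state $0$ (see \cite{KPP}). This note concerns its nonlocal version
\begin{equation}\label{eq:nonlocal}
\partial_tu=\partial_{xx}u+\mu u(1-\phi\star u),\qquad \phi\star u(x)=\int_\R u(x-y)\,\phi(dy),
\end{equation}
where $\mu>0$ and $\phi$ is a probability measure on $\R$. We write $\mathcal F(\phi)(\xi)=\int e^{-i\xi y}\phi(dy)$ and $m_k=\int|y|^k\phi(dy)\in[0,\infty]$. The state $1$ is Turing unstable when
\begin{equation}\label{eq:turing}
\xi^2+\mu\,\mathrm{Re}\,\mathcal F(\phi)(\xi)<0\quad\text{for some }\xi\in\R .
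\end{equation}
Periodic steady states may then exist \cite{HR}, and simulations of the Cauchy problem show a periodic pattern behind the front \cite{NPT,NBLM}.

A traveling wave is a solution $u=v(x-\sigma t)$ with $v\geq0$ bounded and of class $C^2$, such that
\begin{gather}
v''+\sigma v'+\mu v(1-\phi\star v)=0\quad\text{on }\R, \label{eq:tw}\\
\liminf_{x\to-\infty}v(x)>0,\qquad v(+\infty)=0. \label{eq:weak}
\end{gather}
Berestycki, Nadin, Perthame and Ryzhik \cite{BNPR} constructed such waves. For every probability density $\phi$, they exist if and only if $\sigma\geq2\sqrt\mu$ \cite[Theorem 1]{HKNT}. These constructions do not say what the wave does at $-\infty$. Nadin, Perthame and Tang \cite{NPT} computed waves of speed $2\sqrt\mu$ for the kernels
\begin{equation}\label{eq:kernels}
\tfrac12\mathbf 1_{[-1,1]},\qquad \big((3/4)^{2/3}-x^2\big)_+,\qquad \big(\tfrac14+\tfrac12|x|\big)\mathbf 1_{[-1,1]} .
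\end{equation}
Their computations indicate that $v(-\infty)=1$ even when (\ref{eq:turing}) holds.

This limit has been proved in three situations. First, it holds when $\mu$ is small or $\mathcal F(\phi)>0$ \cite{BNPR}. Secondly, for rapidly decaying kernels, Fang and Zhao \cite{FZ} showed that a monotone wave from $1$ to $0$ of speed $\sigma\geq2\sqrt\mu$ exists if and only if
\begin{equation}\label{eq:FZ}
\ell^2+\sigma\ell=\mu\int_\R e^{-\ell y}\phi(dy)\quad\text{for some }\ell>0 .
\end{equation}
Thirdly, the limit holds for fast waves. Alfaro and Coville \cite{AC} obtained it for $\sigma>\mu\sqrt{m_2}\,\|v\|_\infty$. Hasik, Kopfov\'a, N\'ab\v{e}lkov\'a and Trofimchuk \cite[Theorem 2]{HKNT} weakened this condition to
\begin{equation}\label{eq:HKNT}
\sigma>\mu\, m_1\|v\|_\infty ,
\end{equation}
and gave two variants which require $\sigma>2\mu m_1$. If $\phi$ is even and $1$ is Turing unstable, neither (\ref{eq:FZ}) nor any of these speed conditions can hold at $\sigma=2\sqrt\mu$ (see section \ref{sec:minimal}). They therefore leave open the case computed in \cite{NPT}. For the first kernel in (\ref{eq:kernels}), no periodic traveling wave bifurcates from $1$ \cite{NBLM}, but this says nothing about large oscillations.

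We settle the question for all even kernels. From now on $\sigma\geq2\sqrt\mu$, and a \emph{profile} is any bounded nonnegative $C^2$ solution $v\not\equiv0$ of (\ref{eq:tw}). No behavior at infinity is assumed.

\begin{teo}\label{th:even}
Let $\phi$ be an even probability measure, $\mu>0$ and $\sigma\geq2\sqrt\mu$. Every profile is either identically $1$ or satisfies
\[
v(-\infty)=1,\qquad v(+\infty)=0 .
\]
If $\int e^{a|y|}\phi(dy)<\infty$ for some $a>0$, then $|v(x)-1|\leq Ce^{\gamma x}$ for some $C,\gamma>0$.
\end{teo}

Thus every traveling wave connects $1$ to $0$. At these speeds there is also no periodic wave train and no pulse homoclinic to $1$.

Evenness cannot simply be dropped: for some shifted Dirac masses there are waves that are asymptotically periodic behind the front \cite[Theorem 3]{HKNT}. To treat general kernels, split $\phi=\phi_e+\phi_o$ into its even and odd parts and set
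\begin{equation}\label{eq:constants}
\kappa=\sup_{\xi\neq0}\frac{\mathrm{Im}\,\mathcal F(\phi)(\xi)}{\xi},\qquad
\lambda=\frac{\sigma-\sqrt{\sigma^2-4\mu}}2,\qquad
\theta=\int_{(-\infty,0]}e^{\lambda y}\phi(dy).
\end{equation}
Note that $0<\lambda\leq\sigma/2$, that $0\leq\kappa\leq m_1$, and that $\kappa$ depends only on $\phi_o$.

\begin{teo}\label{th:general}
Assume that $\int|y|\,|\phi_o|(dy)<\infty$. The conclusions of Theorem \ref{th:even} hold for every profile $v$ such that
\begin{equation}\label{eq:condition}
\mu\kappa<d:=\sigma\max\Big\{\theta,\ \frac{3}{4\|v\|_\infty}\Big\}.
\end{equation}
In particular, they hold for all profiles if $\kappa=0$ or $\mu\kappa<\sigma\theta$.
\end{teo}

Theorem \ref{th:even} is the case $\phi_o=0$. One also has $\kappa=0$ for any density such that $\phi(y)-\phi(-y)$ is nonincreasing on $(0,\infty)$, since its sine transform is then nonnegative. With the explicit bound $\|v\|_\infty\leq1/\theta$ of \cite[Lemma 5]{HKNT}, condition (\ref{eq:HKNT}) yields the criterion $\mu m_1<\sigma\theta$. Theorem \ref{th:general} replaces $m_1$ by $\kappa$ in it.

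The proof also gives an identity in which the kernel does not appear.

\begin{teo}\label{th:identity}
Let $\phi$ be even with $m_1<\infty$. Every traveling wave satisfies
\begin{equation}\label{eq:dissipation}
\int_\R\frac{v'^2}{v}\Big(\sigma+\frac{v'}{2v}\Big)dx=\frac\mu2,
\qquad\qquad
\|v\|_\infty^{1/2}\leq1+\sqrt{\frac{\mu m_1}{6\sigma}} .
\end{equation}
For $\phi=\frac12\mathbf 1_{[-1,1]}$, one has moreover $\|v\|_\infty\leq1+\sqrt{\mu/(3\sigma)}\leq 1+\mu^{1/4}/\sqrt6$.
\end{teo}

For this kernel and $\sigma=2\sqrt\mu$, the explicit amplitude bounds of \cite{BNPR} and \cite[Lemma 5]{HKNT} are of order $\mu^{1/2}$.

Section \ref{sec:method} presents the basic identity and the weights used to localize it. Section \ref{sec:results} proves the three theorems and returns to the kernels (\ref{eq:kernels}).

\section{The method}
\label{sec:method}

\subsection{The logarithmic derivative}

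Let $v$ be a profile. It is positive: at a zero of $v$ we would also have $v'=0$, and (\ref{eq:tw}), read as a linear differential equation, would give $v\equiv0$. Put
\[
M=\|v\|_\infty,\qquad w=v-1,\qquad p=v'/v .
\]
Equation (\ref{eq:tw}) becomes
\begin{equation}\label{eq:riccati}
p'+p^2+\sigma p=\mu\,\phi\star w .
\end{equation}
Multiplying by $w'=vp$, we obtain the basic identity
\begin{equation}\label{eq:basic}
\Big(\frac12vp^2\Big)'+vp^2\Big(\sigma+\frac p2\Big)=\mu\,w'\,\phi\star w .
\end{equation}
Suppose for a moment that $v$ is periodic and $\phi$ is even. Then the right-hand side has mean zero. We show below that $\sigma+p/2>0$, so $v$ must be constant. The rest of the proof extends this observation to arbitrary profiles.

Alfaro and Coville \cite{AC} also use an $L^2$ estimate, but with the multiplier $v'$, for which the nonlocal term does not cancel. Our multiplier $v'/v$ is the analogue of the one behind the Lyapunov functional of symmetric competition models without diffusion \cite{MacArthur,JR}. Diffusion adds the cubic term $vp^3/2$, which has no sign. The point is that this term is dominated by $\sigma vp^2$ at every speed for which waves exist.

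In the next lemma, (i) is \cite[Lemma 3]{HKNT} and (iii) is essentially contained in \cite{BNPR}. We include their proofs because our kernels are more general.

\begin{lemma}\label{lem:slope}
Let $\phi$ be any probability measure and $v$ a profile. Then $p$, $p'$, $v'$ and $v''$ are bounded, and the following hold.
\begin{itemize}
\item[(i)] $p\geq-\lambda$. In particular $\sigma+p/2\geq3\sigma/4$.
\item[(ii)] $\sigma+p/2\geq d\,v$, with $d$ defined in (\ref{eq:condition}).
\item[(iii)] There is $\delta>0$ such that $Z=\{v\leq\delta\}$ is either empty or a half-line $[x_0,\infty)$. In the second case $v(+\infty)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
The right-hand side of (\ref{eq:riccati}) is bounded, so there is $P>0$ such that $p'\leq-p^2/2$ wherever $|p|\geq P$. A value $p\leq-P$ would make $p$ blow up at a finite distance to the right, and a value $p\geq P$ would do so to the left. Hence $|p|\leq P$, and $p'$, $v'$, $v''$ are bounded too.

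(i) Let $z=v'+\lambda v$. Since $\lambda(\sigma-\lambda)=\mu$,
\[
z'+(\sigma-\lambda)z=\mu v\,\phi\star v\geq0 .
\]
Thus $e^{(\sigma-\lambda)x}z$ is nondecreasing. It tends to $0$ at $-\infty$, so $z\geq0$.

(ii) By (i), $\sigma+p/2\geq 3\sigma v/(4M)$. It remains to show that $\sigma+p/2\geq\sigma\theta v$. Again by (i), $v(x-y)\geq e^{\lambda y}v(x)$ for $y\leq0$, so $\phi\star v\geq\theta v$. Let $x_n$ maximize $v(x)-n^{-1}\sqrt{1+x^2}$. Then $|v'(x_n)|\leq1/n$ and $v''(x_n)\leq1/n$, and using (\ref{eq:tw}) we get
\begin{equation}\label{eq:max}
v(x_n)\to M,\qquad \limsup_{n\to\infty}\phi\star v(x_n)\leq1 .
\end{equation}
Hence $\theta M\leq 1$, that is, $s:=1-\theta v\geq0$.

Consider the bounded function $h=p+2\sigma s$. At a point where $h<0$ we have $p<0$ and
\[
|h|\leq|p|\leq\frac\sigma2,\qquad s'=-\theta vp\geq0,\qquad \mu s\leq\frac{\sigma^2}4\,\frac{|p|}{2\sigma}=\frac\sigma8|p| .
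\]
Since $\phi\star w\geq-s$, equation (\ref{eq:riccati}) gives at such a point
\[
h'\geq p'\geq|p|(\sigma-|p|)-\mu s\geq\frac{3\sigma}8|p|\geq\frac{3\sigma}8|h| .
\]
A negative value of $h$ would therefore force $h\to-\infty$ as $x\to-\infty$. So $h\geq0$, which is the claim.

(iii) Choose $R$ with $M\phi(\{|y|>R\})\leq1/4$, and let $\delta=e^{-PR}/4$. On $Z$ we have $\phi\star v\leq e^{PR}v+1/4\leq1/2$, hence
\begin{equation}\label{eq:small}
e^{-\sigma x}(e^{\sigma x}v')'=(v'+\sigma v)'\leq-\frac\mu2v<0\qquad\text{on }Z .
\end{equation}
Suppose that $v'(x_1)\geq0$ at some $x_1\in Z$. By (\ref{eq:small}), $v'>0$ and $v<\delta$ just to the left of $x_1$. Both inequalities persist on $(-\infty,x_1)$, because $e^{\sigma x}v'$ is decreasing as long as $v\leq\delta$. Then $v'\to+\infty$ at $-\infty$, a contradiction.

So $v'<0$ on $Z$, and $Z$ is empty, a half-line $[x_0,\infty)$, or $\R$. As $v'+\sigma v$ is bounded, (\ref{eq:small}) shows that $v$ is integrable on $Z$. Since $v$ is positive and decreasing there, $Z\neq\R$, and $v(+\infty)=0$ if $Z\neq\emptyset$.
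\end{proof}

\subsection{The weights}

We want to integrate (\ref{eq:basic}) on the line. Without moments of $\phi$, a cut-off can create unbounded errors, so we use weights built from the kernel itself.

Assume that $\int|y|\,|\phi_o|(dy)<\infty$ and let $K(x)=\phi_o((-\infty,x])$. Since $\phi_o$ is odd, $K$ is even almost everywhere. Fubini's theorem gives $K\in L^1(\R)$ and
\begin{equation}\label{eq:K}
\phi_o\star f=K\star f',\qquad \mathcal F(K)(\xi)=\frac{\mathrm{Im}\,\mathcal F(\phi)(\xi)}\xi\leq\kappa .
\end{equation}
Here $f$ is any element of $C^1_b$, the space of bounded $C^1$ functions with bounded derivative. For Theorem \ref{th:even} one simply has $K=0$.

Let $\nu=\phi_e+|K|\,dy$, a finite even measure. For $0<\e\leq1$, an \emph{$\e$-weight} is a positive integrable function $\chi$ such that, for all $x,z\in\R$,
\begin{equation}\label{eq:weight}
\chi(x+z)\leq e^{\e|z|}\chi(x),\qquad \int_\R|\chi(x+y)-\chi(x)|\,\nu(dy)\leq\e\chi(x).
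\end{equation}
The first condition gives $|\chi'|\leq\e\chi$ almost everywhere. Thus $\chi\in W^{1,1}(\R)$, and the integrations by parts below have no boundary terms. Every translate of an $\e$-weight is an $\e$-weight.

\begin{lemma}\label{lem:weight}
For every $\e\in(0,1]$ there is an $\e$-weight. If $\int e^{a|y|}\phi(dy)<\infty$ for some $a>0$, one can take $\chi(x)=e^{-\alpha|x|}$ with $\alpha>0$ small.
\end{lemma}

\begin{proof}
Let $N=\nu(\R)$ and $\bar\nu=\nu/N$. For $0<\alpha\leq\e$, define
\[
\chi=\sum_{n\geq0}(1+\alpha)^{-n}\,\bar\nu^{\star n}\star e^{-\alpha|\cdot|}.
\]
This function is positive, bounded and integrable. It satisfies $\chi(x+z)\leq e^{\alpha|z|}\chi(x)$, because each term does, and $\bar\nu\star\chi\leq(1+\alpha)\chi$. From $|t|=t+2(-t)_+$ we get
\[
|\chi(x+y)-\chi(x)|\leq\chi(x+y)-\chi(x)+2(1-e^{-\alpha|y|})\chi(x).
\]
Therefore
\[
\int|\chi(x+y)-\chi(x)|\,\nu(dy)\leq\Big(N\alpha+2\int(1-e^{-\alpha|y|})\,\nu(dy)\Big)\chi(x).
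\]
The factor in parentheses tends to $0$ with $\alpha$, by dominated convergence.

If $\phi$ has an exponential moment, so does $\nu$, since $|K(x)|\leq\phi(\{|y|\geq|x|\})$. For $\chi=e^{-\alpha|\cdot|}$, the integral in (\ref{eq:weight}) is at most $\chi(x)\int(e^{\alpha|y|}-1)\,\nu(dy)$, and we conclude in the same way.
\end{proof}

Given $\chi$, we write $\langle f,g\rangle=\int fg\chi\,dx$ and $\|f\|^2=\langle f,f\rangle$.

\begin{lemma}\label{lem:conv}
There is $C_0$, depending only on $\phi$, such that for every $\e\in(0,1]$, every $\e$-weight and every $f\in C^1_b$,
\begin{align}
\langle f',\phi\star f\rangle&\leq(\kappa+2\e)\|f'\|^2+\e\|f\|^2, \label{eq:conv1}\\
\|f-\phi\star f\|&\leq\tfrac12\|f\|+C_0\|f'\| . \label{eq:conv2}
\end{align}
\end{lemma}

\begin{proof}
Let $g,g_1,g_2$ be bounded. By (\ref{eq:weight}) and the Cauchy--Schwarz inequality,
\begin{gather}
\iint\chi(x)\,g(x-y)^2\,\phi_e(dy)\,dx\leq2\|g\|^2, \label{eq:young}\\
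\iint|\chi(x)-\chi(x-y)|\,|g_1(x)|\,|g_2(x-y)|\,\nu(dy)\,dx\leq\e\|g_1\|\,\|g_2\| . \label{eq:schur}
\end{gather}
In particular $\|\phi_e\star g\|\leq\sqrt2\|g\|$.

\emph{The even part.} Integrating by parts and using that $\phi_e$ is even,
\[
\int\chi f'\,\phi_e\star f=-\int\chi'f\,\phi_e\star f-\int f'\,\phi_e\star(\chi f).
\]
Adding the left-hand side to both sides gives
\begin{equation}\label{eq:commutator}
2\int\chi f'\,\phi_e\star f=-\int\chi'f\,\phi_e\star f+\iint\big(\chi(x)-\chi(x-y)\big)f'(x)f(x-y)\,\phi_e(dy)\,dx .
\end{equation}
The right-hand side is at most $\sqrt2\,\e\|f\|^2+\e\|f'\|\,\|f\|$. Hence
\[
\langle f',\phi_e\star f\rangle\leq\e\|f\|^2+\e\|f'\|^2 .
\]

\emph{The odd part.} With $\eta=\sqrt\chi$, (\ref{eq:K}) gives
\[
\langle f',\phi_o\star f\rangle=\int\eta f'\;K\star(\eta f')+\iint\eta(x)\big(\eta(x)-\eta(x-y)\big)f'(x)f'(x-y)K(y)\,dy\,dx .
\]
The first term is at most $\kappa\|f'\|^2$ by Plancherel's theorem. The second is at most $\e\|f'\|^2$ by (\ref{eq:schur}), because $\eta(x)|\eta(x)-\eta(x-y)|\leq|\chi(x)-\chi(x-y)|$. This proves (\ref{eq:conv1}).

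\emph{Proof of (\ref{eq:conv2}).} Choose $R$ with $\tau:=\phi(\{|y|>R\})\leq1/25$, and write
\[
(f-\phi\star f)(x)=\int_{|y|\leq R}\int_0^yf'(x-z)\,dz\,\phi(dy)+\tau f(x)-\int_{|y|>R}f(x-y)\,\phi(dy).
\]
Since $\|f'(\cdot-z)\|\leq e^{|z|/2}\|f'\|$, the first term has norm at most $Re^{R/2}\|f'\|$. The last has norm at most $2\sqrt\tau\|f\|$, by the Cauchy--Schwarz inequality, $\phi\leq2\phi_e$ and (\ref{eq:young}). Finally $\tau+2\sqrt\tau\leq1/2$.
\end{proof}

\section{The results}
\label{sec:results}

\subsection{The main estimate}

The distance from $v$ to $1$ is controlled by the weight of the set where $v$ is small.

\begin{prop}\label{prop:main}
Let $\phi$ and $v$ satisfy the assumptions of Theorem \ref{th:general}, and let $Z$ be as in Lemma \ref{lem:slope}. There are $\e\in(0,1]$ and $C>0$ such that every $\e$-weight $\chi$ satisfies
\begin{equation}\label{eq:main}
\int_\R(v-1)^2\chi\,dx\leq C\int_Z\chi\,dx .
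\end{equation}
\end{prop}

\begin{proof}
Let $\e\leq\min\{1,\sigma\}$. All norms below are finite, since the functions are bounded and $\chi$ is integrable.

\emph{Step 1: $w'$ controls $w$.} Multiply (\ref{eq:riccati}) by $\chi w$ and integrate by parts. As $|p|\leq P$,
\[
\mu\langle w,\phi\star w\rangle=-\int\chi vp^2-\int\chi'wp+\int\chi wp\,(p+\sigma)\leq(1+P+\sigma)\|w\|\,\|p\| .
\]
Writing $\|w\|^2=\langle w,\phi\star w\rangle+\langle w,w-\phi\star w\rangle$ and using (\ref{eq:conv2}), we obtain
\[
\tfrac12\|w\|\leq\mu^{-1}(1+P+\sigma)\|p\|+C_0\|w'\| .
\]
Moreover $p^2\leq\delta^{-2}w'^2+P^2\mathbf 1_Z$. Hence there is $C_1$, independent of $\e$ and $\chi$, such that
\begin{equation}\label{eq:step1}
\|w\|^2\leq C_1\|w'\|^2+C_1\int_Z\chi .
\end{equation}

\emph{Step 2: $w'$ is small compared with $w$.} Integrating (\ref{eq:basic}) against $\chi$ gives
\begin{equation}\label{eq:tested}
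\int\chi vp^2\Big(\sigma+\frac p2\Big)-\frac12\int\chi'vp^2=\mu\int\chi w'\,\phi\star w .
\end{equation}
By Lemma \ref{lem:slope}(i), $\frac12|\chi'|\leq\frac\e\sigma(\sigma+\frac p2)\chi$. By Lemma \ref{lem:slope}(ii), $vp^2(\sigma+\frac p2)\geq d\,w'^2$. Together with (\ref{eq:conv1}), this yields
\[
\Big(1-\frac\e\sigma\Big)d\,\|w'\|^2\leq\mu(\kappa+2\e)\|w'\|^2+\mu\e\|w\|^2 .
\]
Since $d>\mu\kappa$, for all small $\e$ and all $\e$-weights we have
\begin{equation}\label{eq:step2}
\|w'\|^2\leq\frac{2\mu\e}{d-\mu\kappa}\,\|w\|^2 .
\end{equation}
Fix such an $\e$ with $4C_1\mu\e\leq d-\mu\kappa$. Inserting (\ref{eq:step2}) into (\ref{eq:step1}) gives (\ref{eq:main}) with $C=2C_1$.
\end{proof}

\subsection{Limit of the traveling waves behind the front}

\begin{proof}[Proof of Theorems \ref{th:even} and \ref{th:general}]
If $\phi$ is even, then $\phi_o=0$ and $\kappa=0$, so (\ref{eq:condition}) holds for every profile. Proposition \ref{prop:main} therefore applies in both cases. Fix $\e$ as in the proposition, and an $\e$-weight $\chi$ from Lemma \ref{lem:weight}.

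If $Z$ is empty, (\ref{eq:main}) gives $v\equiv1$. Otherwise $Z=[x_0,\infty)$ and $v(+\infty)=0$. Applying (\ref{eq:main}) to the weight $\chi(\cdot-X)$, we find
\[
e^{-1}\chi(0)\int_{X-1}^{X+1}w^2\,dx\leq C\int_{x_0-X}^\infty\chi\,dx\qquad\text{for all }X\in\R .
\]
Let $L=\|w\|_\infty+\|w'\|_\infty$. Then $|w|\geq|w(X)|/2$ within distance $|w(X)|/(2L)\leq1/2$ of $X$, so the integral on the left is at least $|w(X)|^3/(4L)$. Hence
\[
|v(X)-1|^3\leq C'\int_{x_0-X}^\infty\chi\,dx ,
\]
with $C'$ independent of $X$. As $\chi$ is integrable, $v(-\infty)=1$. If $\phi$ has an exponential moment, we take $\chi=e^{-\alpha|\cdot|}$ and obtain the rate $\gamma=\alpha/3$.
\end{proof}

\subsection{Amplitude of the traveling waves}

\begin{proof}[Proof of Theorem \ref{th:identity}]
By Theorem \ref{th:even}, $w(-\infty)=0$ and $w(+\infty)=-1$, and $\phi\star w$ has the same limits. As $v''$ is bounded, $v'$ tends to $0$ at $\pm\infty$, and so does $vp^2=v'p$.

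Identities (\ref{eq:commutator}) and (\ref{eq:tested}) hold for every $\chi\in W^{1,1}(\R)$. We use them with $f=w$ and $\chi_R(x)=(1-|x|/R)_+$, and let $R\to\infty$. For a continuous function $F$ with finite limits at $\pm\infty$, we have $\int\chi_R'F\to F(-\infty)-F(+\infty)$. Thus
\[
\int\chi_R'vp^2\to0,\qquad-\int\chi_R'\,w\,\phi\star w\to1 .
\]
The double integral in (\ref{eq:commutator}) is bounded in absolute value by $\|w\|_\infty\int|v'|\rho_R$, where
\[
\rho_R(x)=\int|\chi_R(x)-\chi_R(x-y)|\,\phi(dy),\qquad\rho_R\leq\frac{m_1}R,\qquad\int\rho_R\leq2m_1 .
\]
Since $v'(\pm\infty)=0$, it tends to $0$. So the right-hand side of (\ref{eq:tested}) tends to $\mu/2$, and monotone convergence gives the identity in (\ref{eq:dissipation}).

Let $q=\sqrt v$. By this identity and Lemma \ref{lem:slope}(i),
\[
\int_\R q'^2=\frac14\int_\R vp^2\leq E:=\frac\mu{6\sigma}.
\]
Hence $q(x)\leq q(x-y)+\sqrt{E|y|}$. Taking $L^2(\phi(dy))$ norms gives
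\[
q(x)\leq\sqrt{\phi\star v(x)}+\sqrt{Em_1}.
\]
For $\phi=\frac12\mathbf 1_{[-1,1]}$ we also have
\[
v(x)-\phi\star v(x)\leq\frac12\int_{x-1}^{x+1}|v'|=\int_{x-1}^{x+1}q\,|q'|\leq\sqrt{2E\,\phi\star v(x)} .
\]
Both amplitude bounds follow by taking $x=x_n$ as in (\ref{eq:max}).
\end{proof}

\subsection{Waves of minimal speed and the kernels in (\ref{eq:kernels})}
\label{sec:minimal}

Let $\phi$ be even and assume (\ref{eq:turing}). Since $\mathcal F(\phi)(\xi)\geq1-m_1|\xi|$, there is $\xi\neq0$ with
\[
\mu m_1|\xi|>\xi^2+\mu\geq2\sqrt\mu\,|\xi| .
\]
Thus $2\sqrt\mu<\mu m_1\leq\mu\sqrt{m_2}$. As $\|v\|_\infty\geq1$, the conditions of \cite{AC,HKNT} fail at the minimal speed. Condition (\ref{eq:FZ}) fails as well, because for every $\ell>0$
\[
\mu\int\cosh(\ell y)\,\phi(dy)\geq\mu+\frac{\mu m_1^2}2\,\ell^2>\mu+2\ell^2\geq\ell^2+2\sqrt\mu\,\ell .
\]

The kernels (\ref{eq:kernels}) are even, compactly supported densities. For each of them and every $\mu>0$, waves of speed $2\sqrt\mu$ exist by \cite[Theorem 1]{HKNT}. By Theorem \ref{th:even}, all of them converge exponentially fast to $1$ at $-\infty$. When $1$ is Turing unstable, none of them is monotone, by \cite{FZ} and the last inequality. This proves the existence of the non-monotone connections between two unstable states observed in \cite{NPT}, and shows that no other behavior behind the front is possible for a traveling wave.

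Our results do not address the uniqueness of the waves or the long-time behavior of (\ref{eq:nonlocal}). Nor do they decide whether an even kernel can support a periodic wave train of speed $0<\sigma<2\sqrt\mu$.

\end{document}
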